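\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{oss}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\wto}{\rightharpoonup}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Sign}{Sign}
\DeclareMathOperator{\dive}{div}

\title{The quasistatic limit of undamped elastodynamics\\ with a softening interface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
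\maketitle

\begin{abstract}
We consider a slowly loaded elastic body containing an interface with a nonconvex, history-dependent law of slip-weakening or cohesive type and positive residual friction. There is no viscosity, either in the bulk or on the interface. We prove that the dynamic evolutions have a quasistatic limit for all data if and only if the free vibrations of the intact body converge weakly to zero, as they do in a homogeneous space or half-space with arbitrary anisotropy. The limit is a curve of stable states of bounded variation, which obeys the friction law and an exact energy balance. Energy is lost only at jumps, along heteroclinic solutions of the undamped equation, and the loss equals the energy of the emitted waves. Once these waves are subtracted, the convergence is strong in the energy space.
\end{abstract}

\section{Introduction}

The subject of this paper is the limit as $\epsilon\to0$ of the system
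\begin{equation}\label{main}
\begin{cases}
\epsilon^2\rho\,\ddot u_\epsilon-\dive\bigl(\C e(u_\epsilon)\bigr)=f(t)&\text{in }\Omega\setminus\Gamma,\\[2pt]
\sigma_\epsilon\in\nabla W([u_\epsilon])+\mu(\xi_\epsilon)\Sign([\dot u_\epsilon]),\qquad
\dot\xi_\epsilon=|[\dot u_\epsilon]|&\text{on }\Gamma .
\end{cases}
\end{equation}
Here $u_\epsilon$ is the displacement of a linearly elastic body $\Omega\subset\R^d$, and $\epsilon$ is the ratio between the time scale of the elastic waves and that of the load $f$. On the compact interface $\Gamma$, which may be curved and branched, $[u_\epsilon]$ is the slip, $\sigma_\epsilon$ the traction and $\xi_\epsilon$ the cumulated slip. The potential $W$ need not be convex. The threshold $\mu$ decreases with $\xi$ to a positive residual value, which may be arbitrarily small. For $W=0$ and tangential slip this is the slip-weakening model of shear fracture and of earthquake faults \cite{Ida,PR}. The energy of the system, including the frictional work, is
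\begin{equation}\label{energy}
F(t,u,\xi)=\frac12\int_{\Omega\setminus\Gamma}\C e(u):e(u)+\int_\Gamma\bigl(W([u])+G(\xi)\bigr)-\langle f(t),u\rangle,
\qquad G'=\mu .
\end{equation}
Since $F$ is not convex, branches of equilibria may come to an end, and a quasistatic limit must then jump and release energy. The customary way of removing this energy is to add a small viscosity. We ask whether \eqref{main} has a quasistatic limit as it stands.

\medskip\noindent
{\bf Previous results.} Our starting point is the paper of Scilla and Solombrino \cite{SS}, which extends \cite{Ago,AR}. They consider $\epsilon^2A\ddot u+\epsilon B\dot u+\nabla_xF(t,u)=0$ in finite dimension, for energies with isolated critical points. They prove convergence to a Balanced Viscosity solution, whose jumps are chains of heteroclinic orbits of the unscaled equation. They also point out two restrictions: the damping is essential, and the intended applications are infinite dimensional and rate-independent.

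The second restriction has since been addressed in the presence of viscosity. Riva, Scilla and Solombrino \cite{RSS1,RSS2} treat nonconvex rate-independent systems with vanishing inertia and viscosity, and Agostiniani, Rossi and Savar\'e \cite{ARS} treat gradient flows in Hilbert spaces. Viscous limits of specific models, in plasticity, delamination and debonding, are studied in \cite{DMS,Rou,Sca,Riva}. Without viscosity, convergence is known for convex energies and suitably prepared data, where no jumps occur \cite{MPM,GR}. For nonconvex problems there are counterexamples, both in finite dimension \cite{Nar} and for the peeling of a film \cite{LN}.

For \eqref{main} itself, the dynamic problem with a fixed threshold is classical \cite{DL}, and existence for a slip-dependent threshold was proved in dimension two in \cite{INW}. The idea that outgoing waves act as a damping goes back to Lamb \cite{Lamb}. It underlies the energy budget of earthquakes \cite{KB}, and the theorems on attraction to stationary states for autonomous Hamiltonian equations surveyed in \cite{KK}. We know of no published derivation of a discontinuous quasistatic evolution from multidimensional elastodynamics by this mechanism.

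\medskip\noindent
{\bf Description of the results.} Let $S(s)$ be the unitary group of the free vibrations of the intact body, that is, of the body with $\Gamma$ welded. Our only assumption on the propagation of waves is
\begin{equation}\label{decayintro}
S(s)y\wto0\quad\text{as }|s|\to\infty,\quad\text{for every state $y$ of finite energy.}
\end{equation}
It holds whenever the elasticity operator has absolutely continuous spectrum. No rate of decay is required, so trapped rays and surface waves are allowed. We assume nothing about the set of equilibria, and the initial data need not be prepared.

We first show that \eqref{main} has solutions satisfying the energy equality, in every dimension (Theorem~\ref{existence}). Our main result, Theorem~\ref{mainthm}, applies to any sequence of such solutions with convergent initial data. Along a subsequence, for every $t$ outside a countable set $J$,
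\begin{equation}\label{expintro}
\bigl(u_\epsilon(t),\epsilon\dot u_\epsilon(t)\bigr)=\bigl(u(t),0\bigr)+\sum_{t^i<t}S\Bigl(\frac{t-t^i_\epsilon}{\epsilon}\Bigr)y^i+o(1)
\end{equation}
strongly in the energy space, and $\xi_\epsilon(t)\to\xi(t)$ in $L^1(\Gamma)$. Here $t^i_\epsilon\to t^i\in J$, and the series converges absolutely. The pair $(u,\xi)$ has bounded variation and solves \eqref{main} with $\epsilon=0$. For $0<s\le t$ it satisfies
\begin{equation}\label{balintro}
F(t,u_+(t),\xi_+(t))+\frac12\sum_{t^i\in[s,t]}\|y^i\|^2=F(s,u_-(s),\xi_-(s))-\int_s^t\langle\dot f,u\rangle\dd r .
\end{equation}
This is the balance of \cite{SS}, with the viscous cost replaced by the radiated energy. Apart from an initial layer, each wave $y^i$ is emitted by a \emph{rupture}: an entire solution of the undamped equation with frozen load, which leaves a stable state without any incoming wave and settles at another one. A jump consists of at most countably many ruptures, and possibly of sliding through stable states with no loss of energy (Theorem~\ref{jumps}). Conversely, if \eqref{decayintro} fails, then so does the convergence for some data (Proposition~\ref{necessity}).

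The main difficulty is that the dynamics lasts for a time $1/\epsilon$ on the scale of the waves, and that slip accumulates. Vibrations that converge weakly to zero could therefore weaken the interface by a finite amount, and no a priori estimate excludes them. We rule them out by matching two inequalities. The yield condition alone implies that the limit, completed by its fast transitions, loses \emph{at most} the energy of the waves emitted in these transitions. On the other hand, these waves are asymptotically orthogonal and never return, so it loses \emph{at least} this energy. Nothing is then left for hidden vibrations or hidden slip.

Several tools are borrowed. The arclength parametrization comes from \cite{EM,MRS}, and the description of the cumulated slip from \cite{CLO}. Deducing a lower energy estimate from stability is a standard device for rate-independent systems \cite{MR}. The expansion \eqref{expintro} is modelled on the profile decomposition of Bahouri and G\'erard \cite{BG}. Our proof needs the residual friction, which bounds the total slip. It does not cover brittle cracks, unilateral contact, or thresholds that depend on the dynamic normal stress.

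\medskip\noindent
{\bf Plan of the paper.} Section~\ref{sec:not} contains the assumptions and the notions of solution. In Section~\ref{sec:prel} we study the equation for fixed $\epsilon$: energy inequality, existence and behavior for large times. The limit curve and its fast transitions are constructed in Section~\ref{sec:comp}. In Section~\ref{sec:bal} we prove the energy balance and the main theorems. The Appendix identifies the rate of weakening above which ruptures occur.

\section{Notation and main assumptions}\label{sec:not}

Integrals over $\Gamma$ are taken with respect to the surface measure, and $\|\cdot\|_p$ is the norm of $L^p(\Gamma)$. We write $L^1_+$ for the nonnegative functions in $L^1(\Gamma)$.

For $w\colon[a,b]\to L^1(\Gamma;\R^d)$, let $\var(w;a,b)$ be its total variation in $L^1$. If it is finite, the sums $\sum_k|w(s_k)-w(s_{k-1})|$ increase under refinement of the partition and converge in $L^1$ to a function $\Var(w;a,b)\in L^1_+$. This function is additive with respect to the interval, and its integral is $\var(w;a,b)$. It depends continuously on $a$ and $b$ if $w$ is continuous. If $w_n(s)\to w(s)$ in $L^1$ for every $s$, with bounded variations, then comparison with a fixed partition gives
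\begin{equation}\label{lscvar}
\bigl\|\bigl(\Var(w;a,b)-\Var(w_n;a,b)\bigr)^+\bigr\|_1\to0 .
\end{equation}

\subsection{Assumptions on the body and on the energy}

\begin{description}
\item[(A0)] $\Omega\subset\R^d$, $d\ge2$, is open and connected, with locally Lipschitz boundary, and $\partial_D\Omega$ is a relatively open part of $\partial\Omega$. Both boundaries may be empty. There are a bounded open set $\omega\Subset\Omega$ and finitely many disjoint Lipschitz open sets $\omega_j\subset\omega$ whose closures cover $\omega$. The interface $\Gamma$ is a nonempty compact subset of $\omega\cap\bigcup_j\partial\omega_j$.
\item[(A1)] The density $\rho$ and the symmetric elasticity tensor $\C$ are measurable, bounded and uniformly positive in $\Omega$, the latter on symmetric matrices. They are smooth in $\omega$.
\end{description}

We fix a measurable unit normal $\nu$ on $\Gamma$ and set $[u]=u^+-u^-$, where $\nu$ points to the side $+$. We also fix a measurable family of linear subspaces $\Sigma(x)\subset\R^d$, the admissible directions of slip. The main cases are $\Sigma(x)=\nu(x)^\perp$ and $\Sigma(x)=\R^d$. Let $H=L^2(\Omega;\R^d)$, with scalar product $(u,v)=\int\rho\,u\cdot v$, and let
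\begin{gather*}
\V=\{u\in H^1(\Omega\setminus\Gamma;\R^d):\ u=0\text{ on }\partial_D\Omega,\ [u]\in\Sigma\text{ a.e.\ on }\Gamma\},\\
a(u,v)=\int_{\Omega\setminus\Gamma}\C e(u):e(v),
\end{gather*}
where $e(u)$ is the symmetric part of $\nabla u$.

\begin{description}
\item[(A2)] Korn's inequality $\|\nabla u\|^2_{L^2(\Omega\setminus\Gamma)}+\|u\|^2_{L^2(\omega)}\le C\,a(u,u)$ holds on $\V$.
\end{description}

Let $V$ be the completion of $\V$ for the norm $\|u\|_V=a(u,u)^{1/2}$. By Poincar\'e's inequality its elements are square integrable on bounded sets, and $V\cap H=\V$. The restriction $V\to L^2(\omega)$ is compact, and the trace inequality in the sets $\omega_j$ gives
\begin{equation}\label{trace}
\|[u]\|_2^2\le C\|u\|_{L^2(\omega)}\|u\|_V .
\end{equation}
Hence $u\mapsto[u]$ is compact from $V$ to $L^2(\Gamma;\R^d)$. Consequently, for every $\delta>0$,
\begin{equation}\label{ehrling}
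\|[u]\|_2^2\le\delta\|u\|_V^2+C_\delta\|[u]\|_1^2 .
\end{equation}

\begin{description}
\item[(A3)] The functions $W\colon\Gamma\times\R^d\to[0,\infty)$ and $\mu\colon\Gamma\times[0,\infty)\to[\mu_0,\mu_1]$ are measurable in $x$, and $\mu_0>0$. We have $W(x,0)=0$, and the gradient $\nabla W(x,\cdot)$ is uniformly bounded and $L$-Lipschitz. The function $\mu(x,\cdot)$ is nonincreasing and $L$-Lipschitz.
\item[(A4)] The load $f\colon[0,\infty)\to V^*$ is locally Lipschitz.
\end{description}

The load may include tractions on $\Gamma$, which is the usual way of representing a remote stress. We omit the variable $x$, and set $G(\xi)=\int_0^\xi\mu$ and $\psi(w,\xi)=W(w)+G(\xi)$. For $g\in V^*$ let
\[
\mathcal F(g,u,\xi)=\frac12\|u\|_V^2+\int_\Gamma\psi([u],\xi)-\langle g,u\rangle,
\qquad F(t,u,\xi)=\mathcal F(f(t),u,\xi).
\]
We record two consequences of {\bf(A3)}. If $z=w_2-w_1$ and $\xi_2\ge\xi_1+|z|$, then
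\begin{equation}\label{taylor}
\psi(w_2,\xi_2)-\psi(w_1,\xi_1)\ge\nabla W(w_1)\cdot z+\mu(\xi_1)|z|+\mu_0(\xi_2-\xi_1-|z|)-L|z|^2 ,
\end{equation}
and $L$ can be replaced by $L/2$ when $W=0$. Moreover,
\begin{equation}\label{lscG}
\|(\xi-\xi_n)^+\|_1\to0\quad\Longrightarrow\quad\int_\Gamma\bigl(G(\xi_n)-G(\xi)\bigr)\ge\mu_0\|\xi_n-\xi\|_1-o(1).
\end{equation}

The energy space is $X=V\times H$, with norm $\|\cdot\|$ and scalar product $\langle\cdot,\cdot\rangle_X$. The intact body corresponds to $V_0=\{u\in V:[u]=0\}$, $\V_0=V_0\cap H$ and $X_0=V_0\times H$. We fix $\chi\in C_c^\infty(\omega)$ equal to $1$ near $\Gamma$. Multiplication by $\chi$ and by $1-\chi$ maps $V$ continuously into $\V$ and into $V_0$, respectively. In particular $\V_0$ is dense in $V_0$.

Let $A$ be the self-adjoint operator in $H$ defined by the form $a$ on $\V_0$. It is injective by {\bf(A2)}. The equation $\ddot\phi+A\phi=0$ defines a unitary group $S(s)$ on $X_0$. Its generator is $\mathcal A(r,v)=(v,-Ar)$, defined when $v\in\V_0$ and $a(r,\cdot)$ is bounded on $\V_0$ for the norm of $H$. Our last assumption is the following.

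\begin{description}
\item[(A5)] For every $y\in X_0$, $S(s)y\wto0$ in $X_0$ as $|s|\to\infty$.
\end{description}

Assumptions {\bf(A0)}--{\bf(A4)} are in force throughout, while {\bf(A5)} is mentioned when it is needed.

\begin{oss}\label{examples}
Let $\Omega$ be $\R^d$ or a half-space, with $d\ge3$, and let $\Omega\setminus\Gamma$ be connected. The inequalities of Korn and Sobolev, applied to $(1-\chi)u$ in $\Omega$ and to $u$ in each $\omega_j$, bound $\|\nabla u\|_{L^2}+\|u\|_{L^{2d/(d-2)}}$ by $C(\|e(u)\|_{L^2}+\|u\|_{L^2(\omega)})$. Since no nonzero rigid motion belongs to $L^{2d/(d-2)}(\Omega)$, the last term can be removed by compactness. So {\bf(A2)} holds.

By the Riemann--Lebesgue lemma, {\bf(A5)} holds if $A$ has absolutely continuous spectrum. This is the case in the two domains above for arbitrary constant coefficients, with a free or a clamped boundary. Indeed, the unitary dilations $D_\lambda$ satisfy $D_\lambda^{-1}AD_\lambda=\lambda^2A$. For a null set $N\subset(0,\infty)$, Fubini's theorem then gives $\int_0^\infty\|1_N(A)D_\lambda v\|_H^2\dd\lambda=0$, and $1_N(A)v=0$ follows by continuity at $\lambda=1$. For the spectral theory in exterior domains we refer to \cite{ShSo}.
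\end{oss}

\subsection{Notions of solution}

We give the definitions in the fast time $s=t/\epsilon$. Let $I$ be $\R$ or a half-line $[s_0,\infty)$, and let $g\colon I\to V^*$ be locally Lipschitz.

\begin{defn}\label{defsol}
A \emph{motion} with load $g$ is a weakly continuous map $\vec u=(u,\dot u)\colon I\to X$ with the following properties: $u(s_2)-u(s_1)=\int_{s_1}^{s_2}\dot u\dd s$; the slip $w=[u]$ has locally bounded variation in $L^1$; and there is $\sigma\in L^\infty(I\times\Gamma;\R^d)$ such that, in the sense of distributions,
\begin{equation}\label{weak}
\frac{\mathrm d}{\mathrm ds}(\dot u,\varphi)+a(u,\varphi)+\int_\Gamma\sigma\cdot[\varphi]=\langle g,\varphi\rangle\qquad\text{for all }\varphi\in\V .
\end{equation}
A pair $(u,\xi)$ is \emph{admissible} if $u$ is a motion, $\xi\colon I\to L^1_+$ satisfies $\xi(s_2)-\xi(s_1)=\Var(w;s_1,s_2)$ for $s_1\le s_2$, and $\sigma$ can be chosen so that
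\begin{equation}\label{yield}
|\sigma-\nabla W(w)|\le\mu(\xi)\quad\text{a.e.}
\end{equation}
An admissible pair is a \emph{solution} if, for a fixed $\bar s\in I$, the function
\begin{equation}\label{E}
\mathcal E(s)=\frac12\|\dot u(s)\|_H^2+\mathcal F(g(s),u(s),\xi(s))+\int_{\bar s}^s\langle\dot g,u\rangle\dd r
\end{equation}
is constant. Finally, $(u_\epsilon,\xi_\epsilon)$ is a \emph{dynamic evolution} for \eqref{main} if $s\mapsto(u_\epsilon,\xi_\epsilon)(\epsilon s)$ is a solution on $[0,\infty)$ with load $f(\epsilon s)$. We then write $U_\epsilon=(u_\epsilon,\epsilon\dot u_\epsilon)$.
\end{defn}

For a smooth admissible pair one has $\dot{\mathcal E}=\int_\Gamma\bigl(\mu(\xi)|\dot w|-(\sigma-\nabla W(w))\cdot\dot w\bigr)$, with a nonnegative integrand. So conservation of $\mathcal E$ is the weak form of the friction law in \eqref{main}.

\begin{defn}
A state $(u,\xi)\in V\times L^1_+$ is \emph{stable} for $g\in V^*$ if there is $\sigma\in L^\infty(\Gamma;\R^d)$ that satisfies \eqref{yield}, with $w=[u]$, and
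\begin{equation}\label{stable}
a(u,\varphi)+\int_\Gamma\sigma\cdot[\varphi]=\langle g,\varphi\rangle\qquad\text{for all }\varphi\in V .
\end{equation}
We call any such $\sigma$ a \emph{traction} of the state.
\end{defn}

Given $(u,v)\in X$ and $g\in V^*$, define $r\in V_0$ by $a(r,\varphi)=a(u,\varphi)-\langle g,\varphi\rangle$ for $\varphi\in V_0$. We call $u^\st=u-r$ the \emph{static part} and $Y=(r,v)\in X_0$ the \emph{vibrating part} of $(u,v)$. Both are bounded linear functions of $(u,v,g)$. The static part is the only element of $V$ that has slip $[u]$ and satisfies $a(u^\st,\cdot)=g$ on $V_0$. Moreover,
\begin{equation}\label{split}
\frac12\|v\|_H^2+\mathcal F(g,u,\xi)=\mathcal F(g,u^\st,\xi)+\frac12\|Y\|^2 .
\end{equation}

\section{Preliminary results}\label{sec:prel}

Without viscosity, $\dot u$ is not an admissible test function in \eqref{weak}. The first lemma replaces this test.

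\begin{lem}\label{chain}
Every motion belongs to $C(I;X)$. If its load is zero, then
\begin{equation}\label{crude}
\bigl|\,\|\vec u(s_2)\|^2-\|\vec u(s_1)\|^2\bigr|\le2\|\sigma\|_{L^\infty}\var(w;s_1,s_2).
\end{equation}
For every admissible pair, the function $\mathcal E$ is nondecreasing.
\end{lem}

\begin{proof}
For a function $q$ of time we write $q^h(s)=\frac1h\int_s^{s+h}q$. Then $\vec u^{\,h}$ is locally Lipschitz in $X$, and $\dot u^h(s)=(u(s+h)-u(s))/h$ belongs to $\V$. For every $s$,
\begin{equation}\label{averaged}
(\ddot u^h,\varphi)+a(u^h,\varphi)+\int_\Gamma\sigma^h\cdot[\varphi]=\langle g^h,\varphi\rangle\qquad\text{for all }\varphi\in\V .
\end{equation}
The choice $\varphi=\dot u^h$ gives
\begin{equation}\label{enh}
\Bigl(\frac12\|\vec u^{\,h}\|^2-\langle g^h,u^h\rangle\Bigr)\Big|_{s_1}^{s_2}+\int_{s_1}^{s_2}\langle\dot g^h,u^h\rangle\dd s=-\int_{s_1}^{s_2}\!\!\int_\Gamma\sigma^h\cdot\dot w^h ,
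\end{equation}
where $\int_{s_1}^{s_2}\|\dot w^h\|_1\le\var(w;s_1,s_2+h)$. The same identity holds for $u^h-u^k$. Hence, on a compact interval and for $k\le h\le1$,
\[
\|(\vec u^{\,h}-\vec u^{\,k})(s_1)\|^2\le\|(\vec u^{\,h}-\vec u^{\,k})(s_2)\|^2+C\bigl(\var(w;s_1,s_2+h)+s_2-s_1+h\bigr).
\]
We average over $s_2\in[s_1,s_1+\delta]$ and use that $\vec u^{\,h}\to\vec u$ in $L^2_{\rm loc}(I;X)$. This gives
\[
\limsup_{h,k\to0}\ \sup_{s_1}\|(\vec u^{\,h}-\vec u^{\,k})(s_1)\|^2\le C\sup_{s_1}\var(w;s_1,s_1+2\delta)+C\delta .
\]
By \eqref{trace} $w$ is continuous, so the right-hand side vanishes as $\delta\to0$. Thus $\vec u^{\,h}$ converges in $X$, locally uniformly in time. The limit is $\vec u$ by weak continuity, so $\vec u$ is continuous. Letting $h\to0$ in \eqref{enh} we obtain \eqref{crude}.

Now let $(u,\xi)$ be admissible. Let $\eta(h)$ be the supremum of $\|w(s')-w(s)\|_2^2$ for $s\in[s_1,s_2]$ and $s\le s'\le s+h$. We have $\|u(s')-u(s)\|_H\le Ch$, and $u$ is continuous in $V$. So \eqref{trace} shows that $\eta(h)=o(h)$. Since $\mu(\xi)$ is nonincreasing in time,
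\[
|\sigma^h(s)-\nabla W(w(s))|\le\mu(\xi(s))+\frac Lh\int_s^{s+h}|w(s')-w(s)|\dd s' .
\]
Together with \eqref{taylor}, this yields
\[
\int_\Gamma\sigma^h(s)\cdot\dot w^h(s)\le\frac1h\int_\Gamma\bigl(\psi(w,\xi)(s+h)-\psi(w,\xi)(s)\bigr)+2L\frac{\eta(h)}h .
\]
We insert this in \eqref{enh} and let $h\to0$, obtaining $\mathcal E(s_2)\ge\mathcal E(s_1)$.
\end{proof}

A weak limit may have less cumulated slip than its approximations. Because $\mu$ is nonincreasing, this does not affect the yield condition.

\begin{lem}\label{closure}
Let $(u_n,\xi_n)$ be admissible pairs with loads $g_n$, defined on intervals that eventually contain each compact subset of $I$. Assume that $g_n\to g$ locally uniformly, and that $\vec u_n$ and the variation of $[u_n]$ are locally bounded, uniformly in $n$. Then, along a subsequence, $\vec u_n(s)\wto\vec u(s)$ for every $s\in I$, where $u$ is a motion with load $g$. If $\xi\in C(I;L^1_+)$ and $\|(\xi(s)-\xi_n(s))^+\|_1\to0$ for every $s$, then $(u,\xi)$ satisfies \eqref{yield}.
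\end{lem}

\begin{proof}
For $\varphi\in C_c^\infty(\Omega\setminus\Gamma;\R^d)$, the functions $(u_n,\varphi)$ and $(\dot u_n,\varphi)$ are locally equi-Lipschitz. The Ascoli--Arzel\`a theorem gives weak convergence at every time to a weakly continuous limit. Then $[u_n(s)]\to[u(s)]$ in $L^2$. We may assume that $\sigma_n\to\sigma$ weakly$^*$ in $L^\infty$, so that \eqref{weak} passes to the limit. Finally,
\[
|\sigma_n-\nabla W([u_n])|\le\mu(\xi)+\min\{L(\xi-\xi_n)^+,\mu_1\},
\]
and the last term tends to zero in $L^1_{\rm loc}(I\times\Gamma)$.
\end{proof}

\begin{thm}[Existence]\label{existence}
For every $(u_0,v_0)\in X$, every $\xi_0\in L^1_+$ and every locally Lipschitz load $g$, there is a solution on $[0,\infty)$ with $\vec u(0)=(u_0,v_0)$ and $\xi(0)=\xi_0$.
\end{thm}

\begin{proof}
Fix a time step $\tau>0$. Given $(u_{k-1},v_{k-1},\xi_{k-1})$ and $w_{k-1}=[u_{k-1}]$, let $v_k$ minimize on $\V$ the convex and coercive functional
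\begin{multline*}
\frac12\|v-v_{k-1}\|_H^2+\frac12\|u_{k-1}+\tau v\|_V^2-\tau\langle g(k\tau),v\rangle\\
+\tau\int_\Gamma\Bigl(\nabla W(w_{k-1})\cdot[v]+\mu(\xi_{k-1})|[v]|+\frac{L\tau}2|[v]|^2\Bigr).
\end{multline*}
Set $u_k=u_{k-1}+\tau v_k$, $z_k=w_k-w_{k-1}$ and $\xi_k=\xi_{k-1}+|z_k|$. By minimality there is $\sigma_k$ with
\begin{gather*}
\tau^{-1}(v_k-v_{k-1},\varphi)+a(u_k,\varphi)+\int_\Gamma(\sigma_k+Lz_k)\cdot[\varphi]=\langle g(k\tau),\varphi\rangle\quad\text{for all }\varph\in\V,\\
\sigma_k\in\nabla W(w_{k-1})+\mu(\xi_{k-1})\Sign(z_k).
\end{gather*}
We take $\varphi=\tau v_k$, use that $G$ is concave and $\nabla W$ is $L$-Lipschitz, and sum. The result is
\[
\frac12\|v_k\|_H^2+\mathcal F(g(k\tau),u_k,\xi_k)+\sum_{j=1}^k\int_{(j-1)\tau}^{j\tau}\langle\dot g,u_{j-1}\rangle\dd s\le\frac12\|v_0\|_H^2+\mathcal F(g(0),u_0,\xi_0).
\]
As $G(\xi)\ge\mu_0\xi$, this bounds $(u_k,v_k)$ in $X$ and $\xi_k$ in $L^1$ on bounded time intervals. By \eqref{trace}, $\|z_k\|_2^2\le C\tau$.

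The argument of Lemma~\ref{closure} now applies to the piecewise constant interpolants. It gives a motion $u$ with the prescribed data. Set $\xi(s)=\xi_0+\Var([u];0,s)$. By \eqref{lscvar} the pair $(u,\xi)$ is admissible, and by \eqref{lscG} it satisfies $\mathcal E(s)\le\mathcal E(0)$. Lemma~\ref{chain} gives the opposite inequality.
\end{proof}

We do not claim uniqueness. The results below apply to all solutions.

\begin{prop}[A priori bounds]\label{apriori}
Let $(u_\epsilon,\xi_\epsilon)$ be dynamic evolutions with $U_\epsilon(0)$ bounded in $X$ and $\xi_\epsilon(0)=\xi_0$. For every $T$ there is $C_T$, independent of $\epsilon$, such that for $t,t'\in[0,T]$:
\begin{enumerate}
\item[\rm(i)] $\|U_\epsilon(t)\|\le C_T$;
\item[\rm(ii)] $\var([u_\epsilon];0,T)\le C_T$;
\item[\rm(iii)] $\|[u_\epsilon(t')]-[u_\epsilon(t)]\|_2^2\le C_T|t'-t|/\epsilon$.
\end{enumerate}
\end{prop}

\begin{proof}
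The energy equality gives $\frac12\|U_\epsilon(t)\|^2+\mu_0\|\xi_\epsilon(t)\|_1\le C(1+\sup_{[0,T]}\|u_\epsilon\|_V)$, whence (i) and (ii). Estimate (iii) follows from (i) and \eqref{trace}.
\end{proof}

We turn to the interaction between the interface and the waves. Let $P_N$ be the spectral projection of $i\mathcal A$ on $[-N,N]$. We call $y\in X_0$ \emph{band-limited} if $y=P_Ny$ for some $N$. Such states are dense in $X_0$. We shall use the elementary identity
\begin{equation}\label{cacc}
\|\zeta v\|_V^2=a(v,\zeta^2v)+\int\C(v\odot\nabla\zeta):(v\odot\nabla\zeta),\qquad v\in V,\ \zeta\in C_c^\infty(\Omega),
\end{equation}
where $\odot$ is the symmetrized tensor product.

\begin{lem}\label{waves}
Let $y=P_Ny$ and $(\phi,\dot\phi)(s)=S(s)y$. Then $\phi$ is smooth in $\omega$, and its traction $\mathsf T\phi=\C e(\phi)\nu$ on $\Gamma$ satisfies $\|\mathsf T\phi(s)\|_\infty\le C_N\|y\|$. The vibrating part $Y$ of any motion satisfies
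\begin{equation}\label{duhamel}
\langle Y(s),S(s)y\rangle_X\Big|_{s_1}^{s_2}=-\int_{s_1}^{s_2}\langle\mathsf T\phi,\mathrm dw\rangle-\int_{s_1}^{s_2}\langle\dot g,\phi\rangle\dd s ,
\end{equation}
where the first integral is a Stieltjes integral for the duality between $L^\infty(\Gamma)$ and $L^1(\Gamma)$.

Under {\bf(A5)}, $\|\mathsf T\phi(s)\|_\infty\to0$ as $|s|\to\infty$. Moreover, for every $y\in X_0$, the energy of $S(s)y$ in any compact subset of $\Omega$ tends to zero.
\end{lem}

\begin{proof}
We have $A^k\phi=(-1)^k\partial_s^{2k}\phi$ and $\|\partial_s^j\phi\|_V\le N^j\|y\|$. Interior elliptic regularity therefore bounds $\phi(s)$ by $C_N\|y\|$ in $C^2$ of a neighborhood of the support of $\chi$. So $y\mapsto\mathsf T\phi(0)$ is compact from $P_NX_0$ to $L^\infty(\Gamma;\R^d)$. This gives both assertions on $\mathsf T\phi$.

For $v\in\V$, write $v=\chi v+(1-\chi)v$ and integrate by parts in each $\omega_j$. We find
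\begin{equation}\label{green}
(\ddot\phi,v)+a(\phi,v)+\int_\Gamma\mathsf T\phi\cdot[v]=0 .
\end{equation}
By definition, $\langle Y^h(s),S(s)y\rangle_X=a(u^h,\phi)-\langle g^h,\phi\rangle+(\dot u^h,\dot\phi)$. We differentiate, and use \eqref{averaged} with $\varphi=\dot\phi$ and \eqref{green} with $v=\dot u^h$. The derivative is $-\int_\Gamma\mathsf T\phi\cdot\dot w^h-\langle\dot g^h,\phi\rangle$. Integrating and letting $h\to0$ proves \eqref{duhamel}.

By density, it suffices to prove the last assertion for band-limited $y$. Then $\phi(s)$ and $\dot\phi(s)$ tend to zero weakly in $V_0$, and so strongly in $L^2_{\rm loc}(\Omega)$. Since $a(\phi,\zeta^2\phi)=-(\ddot\phi,\zeta^2\phi)$, identity \eqref{cacc} gives $\zeta\phi(s)\to0$ in $V$.
\end{proof}

The next proposition shows that, when the total slip is finite, no energy can remain near the interface by moving to higher and higher frequencies.

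\begin{prop}\label{scattering}
Assume {\bf(A5)}. Let $(u,\xi)$ be an admissible pair on $I$ with constant load $g$. Suppose that $\vec u$ is bounded in $X$ and that $w$ has finite total variation. Then there are a stable state $(u_+,\xi_+)$ and $y_+\in X_0$ such that, as $s\to+\infty$,
\begin{gather}
\|\vec u(s)-(u_+,0)-S(s)y_+\|\to0,\qquad\|\xi(s)-\xi_+\|_1\to0,\label{scat}\\
\mathcal E(s)\to\mathcal F(g,u_+,\xi_+)+\tfrac12\|y_+\|^2 .\label{scaten}
\end{gather}
If $I=\R$, the same holds as $s\to-\infty$, with a stable state $(u_-,\xi_-)$ and a wave $y_-$.
\end{prop}

\begin{proof}
{\bf Step 1: weak convergence.} The functions $w(s)$ and $\xi(s)$ have limits $w_+$ and $\xi_+$ in $L^1$. The static part is bounded and is determined by its slip, so $u^\st(s)\wto u_+$ in $V$, with $[u_+]=w_+$. Set $y(s)=S(-s)Y(s)$. By \eqref{duhamel},
\[
\|P_N(y(s_2)-y(s_1))\|\le C_N\var(w;s_1,s_2).
\]
Since $y(s)$ is bounded, there is $y_+\in X_0$ with
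\begin{equation}\label{lowfreq}
P_Ny(s)\to P_Ny_+\quad\text{for every }N .
\end{equation}
By {\bf(A5)}, $P_NY(s)=S(s)P_Ny_++o(1)\wto0$. Hence $Y(s)\wto0$ and $\vec u(s)\wto(u_+,0)$.

Fix $h>0$. Then $\ddot u^h(s)\wto0$ in $H$. We pass to the limit in \eqref{averaged} along a sequence for which $\sigma^h(s)$ has a weak$^*$ limit $\sigma_+$. This shows that $(u_+,\xi_+)$ is stable, with traction $\sigma_+$.

{\bf Step 2: compactness of the time averages.} Let $z=u-u_+$, and keep $h$ fixed. Both $z^h(s)$ and $\dot u^h(s)$ tend to zero weakly in $V$, so strongly in $L^2(\omega)$. Subtracting \eqref{stable} from \eqref{averaged} we get
\[
a(z^h,\chi^2z^h)=-(\ddot u^h,\chi^2z^h)-\int_\Gamma(\sigma^h-\sigma_+)\cdot[z^h]\to0 .
\]
By \eqref{cacc}, $\chi z^h(s)\to0$ in $V$. Now $p=u^\st-u_+$ is the orthogonal projection of $z$ on $V_0^\perp$, and $(1-\chi)z\in V_0$. Thus
\begin{equation}\label{ph}
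\|p^h(s)\|_V\le\|\chi z^h(s)\|_V\to0 .
\end{equation}
Next, write $Y^h=(r^h,(1-\chi)\dot u^h)+(0,\chi\dot u^h)$. The second term tends to zero in $X_0$. The first is bounded in the domain of $\mathcal A$, because $(1-\chi)\dot u^h$ is bounded in $\V_0$ and $a(r^h,\varphi)=-(\ddot u^h,\varphi)$ for $\varphi\in\V_0$. Therefore
\begin{equation}\label{Yh}
\limsup_{s\to+\infty}\|(1-P_N)Y^h(s)\|\le C_h/N .
\end{equation}

{\bf Step 3: removal of the average.} The difference $u-u^h$ is a motion with zero load. By \eqref{crude}, for $s\ge s_1$,
\[
\|(\vec u-\vec u^{\,h})(s)\|^2\le\|(\vec u-\vec u^{\,h})(s_1)\|^2+8\|\sigma\|_{L^\infty}\var(w;s_1,+\infty).
\]
Letting first $h\to0$ and then $s_1\to+\infty$, we obtain
\[
\lim_{h\to0}\ \limsup_{s\to+\infty}\|(\vec u-\vec u^{\,h})(s)\|=0 .
\]
With \eqref{ph} this gives $u^\st(s)\to u_+$ in $V$. With \eqref{Yh} it gives $\lim_N\limsup_s\|(1-P_N)y(s)\|=0$, so $y(s)\to y_+$ by \eqref{lowfreq}. This proves \eqref{scat}, and \eqref{scaten} follows from \eqref{split}. Since \eqref{crude} is two-sided, the same proof works for $s\to-\infty$.
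\end{proof}

\section{Compactness}\label{sec:comp}

From now on $\epsilon_n\to0$, and $(u_n,\xi_n)$ are corresponding dynamic evolutions with
\begin{equation}\label{data}
U_n(0)\to(u_0,v_0)\ \text{ in }X,\qquad\xi_n(0)=\xi_0 .
\end{equation}
We set $E_0=\frac12\|v_0\|_H^2+F(0,u_0,\xi_0)$ and $w_n=[u_n]$. We denote by $u_n^\st(t)$ and $Y_n(t)$ the static and the vibrating part of $U_n(t)$ for the load $f(t)$. The arclength
\[
\ell_n(t)=t+\var(w_n;0,t)
\]
is a homeomorphism of $[0,\infty)$, and we call $\hat t_n$ its inverse.

The following theorem constructs a parametrized limit curve. It also singles out the intervals of the parameter that are crossed in a time of order $\epsilon_n$. The index $i=0$ is reserved for the initial layer.

\begin{thm}[Compactness]\label{compact}
Assume {\bf(A5)}. Along a subsequence, the following statements hold.
\begin{enumerate}
\item[\rm(i)] There is a locally bounded curve $(\hat t,\hat u,\hat\xi)\colon[0,\infty)\to[0,\infty)\times V\times L^1_+$. The function $\hat t$ is nondecreasing and onto, $\hat\xi(\theta)=\xi_0+\Var(\hat w;0,\theta)$ with $\hat w=[\hat u]$, and $\hat t+\|\hat\xi\|_1$ is $1$-Lipschitz. Whenever $\ell_n(t_n)\to\theta$,
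\begin{equation}\label{conv}
t_n\to\hat t(\theta),\qquad u_n^\st(t_n)\wto\hat u(\theta)\ \text{in }V,\qquad\|(\hat\xi(\theta)-\xi_n(t_n))^+\|_1\to0 .
\end{equation}
\item[\rm(ii)] There are an at most countable set $\I\ni0$ and disjoint bounded intervals $(\alpha_i,\beta_i)$, $i\in\I$, with $0=\alpha_0\le\beta_0\le\alpha_i<\beta_i$ for $i\ne0$. On $[\alpha_i,\beta_i]$ the function $\hat t$ has a constant value $t^i$. There are times $t^i_n\to t^i$, with $t^0_n=0$, such that
\begin{equation}\label{separate}
|t_n^i-t_n^j|/\epsilon_n\to\infty\ \text{ for }i\ne j,\qquad U_n(t_n^i+\epsilon_ns)\wto\vec v^{\,i}(s).
\end{equation}
Here $s\ge0$ if $i=0$, and $s\in\R$ otherwise. For a suitable $\zeta^i$, the pair $(v^i,\zeta^i)$ is admissible with load $f(t^i)$ and satisfies the hypotheses of Proposition~\ref{scattering}. Its limit state at $+\infty$ is $(\hat u,\hat\xi)(\beta_i)$. For $i\neq0$ its limit state at $-\infty$ is $(\hat u,\hat\xi)(\alpha_i)$, while $\vec v^{\,0}(0)=(u_0,v_0)$ and $\zeta^0(0)=\xi_0$.
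\item[\rm(iii)] The state $(\hat u,\hat\xi)(\theta)$ is stable for $f(\hat t(\theta))$ at every point of the closed set
\[
K=[\beta_0,\infty)\setminus\bigcup_{i\ne0}(\alpha_i,\beta_i).
\]
\end{enumerate}
\end{thm}

\begin{proof}
(i) The maps $(\hat t_n,w_n\circ\hat t_n)$ are $1$-Lipschitz with values in $\R\times L^1$. By Proposition~\ref{apriori}(i), on bounded intervals they take values in a fixed compact set. So a subsequence converges locally uniformly to some $(\hat t,\hat w)$. By Proposition~\ref{apriori}(ii), $\ell_n(T)$ is bounded for each $T$, so $\hat t$ is onto.

Let $\ell_n(t_n)\to\theta$. Every weak limit point of $u_n^\st(t_n)$ has slip $\hat w(\theta)$ and is in equilibrium with $f(\hat t(\theta))$ on $V_0$. This determines it, and we call it $\hat u(\theta)$. The last assertion in \eqref{conv} follows from \eqref{lscvar}, since $\xi_n\circ\hat t_n$ is $1$-Lipschitz in $L^1$.

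(ii) By a diagonal argument we may assume that $|\hat t_n(q')-\hat t_n(q)|/\epsilon_n$ has a limit in $[0,\infty]$ for all rationals $q,q'\ge0$. Call $q$ and $q'$ equivalent if this limit is finite. Each class is an interval of rationals. It is bounded, because $\hat t$ is constant on it. We give the index $0$ to the class of $0$, and the other indices to the remaining classes that have more than one point. Let $\alpha_i$ and $\beta_i$ be the infimum and the supremum of the $i$-th class. Choose $q_i$ in this class, with $q_0=0$, and set $t_n^i=\hat t_n(q_i)$. The first part of \eqref{separate} holds by construction.

By Lemma~\ref{closure}, Helly's theorem and another diagonal argument, we may assume that the second part of \eqref{separate} holds, and that
\[
\ell_n(t_n^i+\epsilon_ns)\to\vartheta^i(s)\quad\text{for all }i\text{ and }s .
\]
If $q>\beta_i$ is rational, then $(\hat t_n(q)-t_n^i)/\epsilon_n\to+\infty$, so $\vartheta^i\le q$. If $q$ is in the $i$-th class, this ratio is bounded, so $\vartheta^i(s)\ge q$ for large $s$. Hence $\vartheta^i(+\infty)=\beta_i$. In the same way $\vartheta^i(-\infty)=\alpha_i$ for $i\ne0$, while $\vartheta^0(0)=0$.

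By (i) we have $[v^i]=\hat w\circ\vartheta^i$, and we set $\zeta^i=\hat\xi\circ\vartheta^i$. The monotone function $\vartheta^i$ may jump, but Proposition~\ref{apriori}(iii) shows that $\hat w$ is constant on every interval that it skips. Therefore $\zeta^i(s_2)-\zeta^i(s_1)=\Var([v^i];s_1,s_2)$. By \eqref{conv} and Lemma~\ref{closure}, the pair $(v^i,\zeta^i)$ is admissible. It is bounded, and its total slip is at most $\beta_i-\alpha_i$. Its limit states are identified by their slip.

(iii) For $\theta\in K$ equal to some $\alpha_i$ or $\beta_i$, the assertion follows from (ii) and Proposition~\ref{scattering}. Otherwise $\theta$ lies in none of the intervals $[\alpha_i,\beta_i]$. In particular $\hat t_n(\theta)/\epsilon_n\to\infty$.

We claim that $\ell_n(\hat t_n(\theta)+\epsilon_ns)\to\theta$ for each $s\in\R$. If $\theta'\ne\theta$ were a limit point, all the rationals between $\theta$ and $\theta'$ would be equivalent, and $\theta$ would lie in some $[\alpha_i,\beta_i]$. This proves the claim.

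By Lemma~\ref{closure} and \eqref{conv}, a subsequence of $U_n(\hat t_n(\theta)+\epsilon_n\,\cdot)$ then converges to a bounded motion with constant slip $\hat w(\theta)$. This motion forms an admissible pair with the constant $\hat\xi(\theta)$. By Proposition~\ref{scattering}, $(\hat u,\hat\xi)(\theta)$ is stable.
\end{proof}

We denote by $y^i_\pm$ the waves that Proposition~\ref{scattering} associates with $v^i$, and by $\mathcal E^i$ the energy \eqref{E} of $(v^i,\zeta^i)$. To return to the original time, write $\hat t^{-1}(t)=[\theta_-(t),\theta_+(t)]$ and set
\begin{equation}\label{limit}
(u,\xi)(t)=(\hat u,\hat\xi)(\theta_+(t)),\qquad J=\{0\}\cup\{t:\theta_-(t)<\theta_+(t)\}.
\end{equation}
The set $J$ is at most countable and contains all the $t^i$. We have $\theta_+(t)\in K$ for $t\ge0$, and $\theta_-(t)\in K$ for $t>0$. If $t\notin J$, then $\ell_n(t)\to\theta_+(t)$, so that \eqref{conv} applies with $t_n=t$.

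\section{Energy balance}\label{sec:bal}

We keep the hypotheses and the subsequence of Theorem~\ref{compact}. At this stage $\xi$ is only a lower bound for the limit of $\xi_n$. The transitions $v^i$ could also be hit by incoming waves, or be fed by vibrations lost in the weak limit. To exclude these possibilities we estimate from both sides the function
\[
\Phi(\theta)=F\bigl(\hat t(\theta),\hat u(\theta),\hat\xi(\theta)\bigr)+\int_0^{\hat t(\theta)}\langle\dot f,u\rangle\dd t .
\]
The estimate from above expresses that the emitted waves are not absorbed again.

\begin{prop}\label{upper}
Let $t\notin J$, and let $\I'$ be a finite set of indices with $t^i<t$. Set $Z_n=\sum_{i\in\I'}S((t-t^i_n)/\epsilon_n)y^i_+$. Then
\begin{multline}\label{upperineq}
\Phi(\theta_+(t))+\frac12\sum_{i\in\I'}\|y_+^i\|^2\\
+\limsup_{n\to\infty}\Bigl(\frac12\|U_n(t)-(u(t),0)-Z_n\|^2+\mu_0\|\xi_n(t)-\xi(t)\|_1\Bigr)\le E_0 .
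\end{multline}
\end{prop}

\begin{proof}
{\bf Step 1.} We claim that, for $i\in\I'$ and $y\in X_0$,
\begin{equation}\label{noreturn}
\bigl\langle Y_n(t),S((t-t_n^i)/\epsilon_n)y\bigr\rangle_X\to\langle y_+^i,y\rangle_X .
\end{equation}
We may take $y$ band-limited. Let $\phi$ be as in Lemma~\ref{waves}, and fix $R>0$. We apply \eqref{duhamel} to the motion $s\mapsto U_n(t_n^i+\epsilon_ns)$, between $R$ and $(t-t_n^i)/\epsilon_n$. By Proposition~\ref{apriori}(ii), for large $n$ the left-hand side of \eqref{noreturn} differs from $\langle Y_n(t_n^i+\epsilon_nR),S(R)y\rangle_X$ by at most
\[
C_t\sup_{s\ge R}\|\mathsf T\phi(s)\|_\infty+\int_0^t\Bigl|\Bigl\langle\dot f(r),\phi\Bigl(\frac{r-t_n^i}{\epsilon_n}\Bigr)\Bigr\rangle\Bigr|\dd r .
\]
The integral tends to zero as $n\to\infty$, by {\bf(A5)} and dominated convergence. The first term tends to zero as $R\to\infty$, by Lemma~\ref{waves}. Finally, $Y_n(t_n^i+\epsilon_nR)$ converges weakly to the vibrating part $Y^i(R)$ of $\vec v^{\,i}(R)$, and $S(-R)Y^i(R)\to y_+^i$ as $R\to\infty$. The claim follows.

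By \eqref{separate} and {\bf(A5)}, the terms of $Z_n$ are asymptotically orthogonal. With \eqref{noreturn} we deduce
\begin{equation}\label{bessel}
\|Y_n(t)\|^2=\|Y_n(t)-Z_n\|^2+\sum_{i\in\I'}\|y_+^i\|^2+o(1).
\end{equation}

{\bf Step 2.} By \eqref{split}, the energy equality for $u_n$ reads
\begin{equation}\label{enn}
F(t,u_n^\st(t),\xi_n(t))+\frac12\|Y_n(t)\|^2+\int_0^t\langle\dot f,u_n\rangle\dd r=E_0+o(1).
\end{equation}
For $\varphi\in\V_0$, the equation gives $a(u_n-u_n^\st,\varphi)=-\epsilon_n\frac{\mathrm d}{\mathrm dt}(\epsilon_n\dot u_n,\varphi)$. Hence $u_n-u_n^\st\wto0$ in $L^2(0,t;V)$. Since $u_n^\st\wto u$ at every time outside $J$, the integral in \eqref{enn} converges to $\int_0^t\langle\dot f,u\rangle$. By \eqref{conv} and \eqref{lscG},
\[
F(t,u_n^\st(t),\xi_n(t))\ge F(t,u(t),\xi(t))+\frac12\|u_n^\st(t)-u(t)\|_V^2+\mu_0\|\xi_n(t)-\xi(t)\|_1-o(1).
\]
We insert this and \eqref{bessel} in \eqref{enn}. Since $u_n^\st(t)-u(t)$ is orthogonal to $V_0$, the two squared norms add up to the one in \eqref{upperineq}.
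\end{proof}

In particular, the function
\[
\Lambda(\theta)=\Phi(\theta)+\frac12\sum_{\beta_i\le\theta}\|y_+^i\|^2,\qquad\theta\in K,
\]
is finite, and
\begin{equation}\label{Lupper}
\Lambda(\theta_+(t))\le E_0\quad\text{for every }t\notin J .
\end{equation}

For the estimate from below we compare two stable states. Let $\theta_1<\theta_2$ belong to $K$. We use the subscripts $1$ and $2$ for the values of the limit curve at these points, and $\Delta$ for their difference. Let $\sigma_1$ be any traction of $(u_1,\xi_1)$. We set
\[
D=\int_\Gamma\Bigl(\mu(\xi_1)|\Delta w|-(\sigma_1-\nabla W(w_1))\cdot\Delta w\Bigr)+\mu_0\int_\Gamma\bigl(\Delta\xi-|\Delta w|\bigr),
\]
where both integrands are nonnegative. We also denote by $m$ the diameter of $\hat u(K\cap[\theta_1,\theta_2])$ in $V$.

\begin{lem}\label{static}
For $\theta_1<\theta_2$ in a bounded subset of $K$, we have $m\le C(\Delta\theta)^{1/2}$ and
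\begin{equation}\label{staticineq}
\Delta\Phi\ge\frac14\|\Delta u\|_V^2+D-C\Delta\theta\,(\Delta\theta+m).
\end{equation}
\end{lem}

\begin{proof}
Recall that $\Delta t+\|\Delta w\|_1\le\Delta\theta$. We subtract the two equations \eqref{stable} and test with $\Delta u$. This gives
\[
\|\Delta u\|_V^2=\langle\Delta f,\Delta u\rangle-\int_\Gamma\Delta\sigma\cdot\Delta w\le C\Delta\theta ,
\]
and hence the bound on $m$. Testing only the equation at $\theta_1$, we find instead
\begin{equation}\label{increment}
\Delta\Phi=\frac12\|\Delta u\|_V^2+\int_\Gamma(\Delta\psi-\sigma_1\cdot\Delta w)+\int_{t_1}^{t_2}\langle\dot f(t),u(t)-u_2\rangle\dd t .
\end{equation}
By \eqref{taylor}, the second term is at least $D-L\|\Delta w\|_2^2$. By \eqref{ehrling}, $L\|\Delta w\|_2^2\le\frac14\|\Delta u\|_V^2+C(\Delta\theta)^2$. For $t_1<t<t_2$ we have $\theta_+(t)\in K\cap[\theta_1,\theta_2]$, so the last term is bounded by $Cm\Delta\theta$.
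\end{proof}

\begin{thm}\label{balance}
We have $\Lambda=E_0$ on $K$. Every pair $(v^i,\zeta^i)$ is a solution, and $y^i_-=0$ for $i\ne0$. Moreover, for $\theta_1<\theta_2$ in a bounded subset of $K$,
\begin{equation}\label{lipschitz}
\|\Delta u\|_V^2+D+\sum_{\theta_1<\beta_i\le\theta_2}\|y_+^i\|^2\le C(\Delta\theta)^2 .
\end{equation}
\end{thm}

\proof
By Lemma~\ref{chain}, the total increment $\delta_i$ of $\mathcal E^i$ is nonnegative. By \eqref{scaten},
\begin{equation}\label{gain}
\Lambda(\beta_0)=E_0+\delta_0,\qquad\Lambda(\beta_i)-\Lambda(\alpha_i)=\frac12\|y_-^i\|^2+\delta_i\quad\text{for }i\ne0 .
\end{equation}

\emph{Claim: $\Lambda$ is nondecreasing on $K$.} Fix $\theta<\theta'$ in $K$ and $\eta>0$. We construct a partition of $[\theta,\theta']$ by points of $K$. Given a node $\theta_k<\theta'$, the next one is the largest point of $K\cap(\theta_k,\min\{\theta_k+\eta,\theta'\}]$. If there is no such point, then $\theta_k=\alpha_i$ for some $i\neq0$, and the next node is $\beta_i$. Two consecutive steps advance by at least $\eta$ or reach $\theta'$, so the partition is finite.

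In a step of the second kind $\Lambda$ does not decrease, by \eqref{gain}. In a step of the first kind it decreases by at most $C(\Delta\theta)^{3/2}$, by Lemma~\ref{static}. Thus $\Lambda(\theta')-\Lambda(\theta)\ge-C\eta^{1/2}(\theta'-\theta)$, and the Claim follows as $\eta\to0$.

The function $\Lambda$ starts from a value not less than $E_0$. By \eqref{Lupper}, it does not exceed $E_0$ at arbitrarily large points. Hence $\Lambda=E_0$, and \eqref{gain} gives $\delta_i=0$ and $y_-^i=0$.

Inequality \eqref{staticineq} now becomes
\[
\frac14\|\Delta u\|_V^2+D+\frac12\sum_{\theta_1<\beta_i\le\theta_2}\|y_+^i\|^2\le C\Delta\theta\,(\Delta\theta+m).
\]
Applying it to all pairs in $K\cap[\theta_1,\theta_2]$, we get $m^2\le4C\Delta\theta(\Delta\theta+m)$. So $m\le C\Delta\theta$, and \eqref{lipschitz} follows.
\endproof

\subsection{The quasistatic limit}

We write $y^i=y_+^i$ from now on, and collect the results obtained.

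\begin{thm}\label{mainthm}
Assume {\bf(A0)}--{\bf(A5)}. Let $\epsilon_n\to0$, and let $(u_n,\xi_n)$ be any dynamic evolutions for \eqref{main} that satisfy \eqref{data}. Then there are a subsequence and a right-continuous function
\[
(u,\xi)\in BV_{\rm loc}\bigl([0,\infty);V\times L^1(\Gamma)\bigr)
\]
with the following properties, where $J$ consists of $0$ and of the jump times of $\xi$.
\begin{enumerate}
\item[\rm(i)] There are at most countably many waves $y^i\in X_0$ and times $t_n^i\to t^i\in J$, with $\sum_{t^i\le T}\|y^i\|<\infty$ for every $T$, such that for every $t\notin J$
\begin{equation}\label{expansion}
\Bigl\|U_n(t)-(u(t),0)-\sum_{t^i<t}S\Bigl(\frac{t-t_n^i}{\epsilon_n}\Bigr)y^i\Bigr\|+\|\xi_n(t)-\xi(t)\|_1\to0 .
\end{equation}
In particular $U_n(t)\wto(u(t),0)$ in $X$, and the energy of the difference in any compact subset of $\Omega$ tends to zero.
\item[\rm(ii)] For every $t>0$, the one-sided limits $(u_\pm(t),\xi_\pm(t))$ are stable for $f(t)$. They coincide if $t\notin J$.
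\item[\rm(iii)] For a.e.\ $t$, the right derivatives of $u$ in $V$ and of $\xi$ in $L^1$ exist, and every traction $\sigma(t)$ of $(u(t),\xi(t))$ satisfies
\begin{equation}\label{flow}
\sigma\in\nabla W([u])+\mu(\xi)\Sign([\dot u]),\qquad\dot\xi=|[\dot u]|\qquad\text{a.e.\ on }\Gamma .
\end{equation}
\item[\rm(iv)] The energy balance \eqref{balintro} holds for $0<s\le t$. It also holds for $s=0$, with $E_0$ in place of $F(0,u_-(0),\xi_-(0))$.
\end{enumerate}
\end{thm}

\begin{proof}
We take the objects given by Theorem~\ref{compact} and by \eqref{limit}. By \eqref{lipschitz}, $\hat u$ is locally Lipschitz on $K$, and locally $\|y^i\|\le C(\beta_i-\alpha_i)$ for $i\ne0$. So the series converges absolutely, and $(u,\xi)$ has locally bounded variation, with one-sided limits $(\hat u,\hat\xi)(\theta_\pm(t))$. Assertions (ii) and (iv) are then Theorem~\ref{compact}(iii) and the identity $\Lambda=E_0$.

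By the same identity, the upper limit in \eqref{upperineq} is at most $\frac12\sum\|y^i\|^2$, where the sum is over the indices $i\notin\I'$ with $t^i<t$. Letting $\I'$ increase, we obtain \eqref{expansion}. The rest of (i) follows from {\bf(A5)} and Lemma~\ref{waves}.

For $t\notin J$ we can now pass to the limit in $\ell_n(t)=t+\|\xi_n(t)-\xi_0\|_1$. We find that
\begin{equation}\label{arclength}
\hat t(\theta)+\|\hat\xi(\theta)-\xi_0\|_1=\theta
\end{equation}
for arbitrarily large $\theta$. The left-hand side is $1$-Lipschitz and vanishes at $0$, so \eqref{arclength} holds for all $\theta$. Hence the set $J$ in \eqref{limit} is the one in the statement.

Finally, let $u$ and $\theta_+$ be differentiable at $t$, as they are for a.e.\ $t$. For $\theta_1=\theta_+(t)$ and $\theta_2=\theta_+(t+h)$, \eqref{lipschitz} gives $D=O(h^2)$. We divide by $h$ and let $h\to0^+$. The two nonnegative integrands of $D$ yield the two relations in \eqref{flow}.
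\end{proof}

Assumption {\bf(A5)} cannot be weakened. In particular, friction alone does not produce a quasistatic limit in a bounded body.

\begin{prop}\label{necessity}
If {\bf(A5)} fails, there are $\epsilon_n\to0$ and dynamic evolutions, with $f=0$ and fixed initial data, for which no subsequence satisfies the conclusion of Theorem~\ref{mainthm}.
\end{prop}

\begin{proof}
Since $S(-s)=S(s)^*$, weak decay fails as $s\to+\infty$. By density, there are a band-limited $y$ and $s_n\to+\infty$ with $S(s_n)y\wto\bar y\ne0$. By Lemma~\ref{waves}, after multiplying $y$ by a small constant we may assume that $\|\mathsf T\phi(s)\|_\infty\le\mu_0$ for all $s$. Let $\epsilon_n=1/s_n$. As $\nabla W(0)=0$, \eqref{green} shows that $u_n(t)=\phi(t/\epsilon_n)$ and $\xi_n=0$ form a dynamic evolution.

If the conclusion held, we would have $\xi=0$ and $J=\{0\}$. Then $\bar y=(u(1),0)$, where $u(1)$ is stable for the zero load and has zero slip. By \eqref{stable}, $u(1)=0$, which is a contradiction.
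\end{proof}

\subsection{Behavior at jump points}

We finally describe what happens during a jump. The following notion takes the place of the damped heteroclinic orbits of \cite{SS}.

\begin{defn}
Let $(u_\pm,\xi_\pm)$ be stable states for $g\in V^*$, with $\xi_+\ne\xi_-$. A \emph{rupture} from $(u_-,\xi_-)$ to $(u_+,\xi_+)$, emitting the wave $y\in X_0$, is a solution $(v,\zeta)$ on $\R$ with constant load $g$ such that $\zeta(\pm\infty)=\xi_\pm$ in $L^1$ and
\[
\lim_{s\to-\infty}\|\vec v(s)-(u_-,0)\|=0,\qquad\lim_{s\to+\infty}\|\vec v(s)-(u_+,0)-S(s)y\|=0 .
\]
\end{defn}

\begin{thm}\label{jumps}
In the setting of Theorem~\ref{mainthm}, let $t\in J$, $t>0$. On $[\theta_-(t),\theta_+(t)]$ the curve $(\hat u,\hat\xi)$ joins $(u_-(t),\xi_-(t))$ to $(u_+(t),\xi_+(t))$, and $\hat\xi$ is the cumulated slip of $\hat u$. Moreover:
\begin{enumerate}
\item[\rm(i)] for each $i$ with $t^i=t$, the limit $(v^i,\zeta^i)$ in \eqref{separate} is a rupture for the load $f(t)$, which goes from $(\hat u,\hat\xi)(\alpha_i)$ to $(\hat u,\hat\xi)(\beta_i)$ and emits $y^i$;
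\item[\rm(ii)] outside the intervals $(\alpha_i,\beta_i)$ the curve consists of stable states, and \eqref{flow} holds for $(\hat u,\hat\xi)$ at a.e.\ $\theta\in K$, with right derivatives in $\theta$ taken along $K$;
\item[\rm(iii)] $\displaystyle F(t,u_-(t),\xi_-(t))-F(t,u_+(t),\xi_+(t))=\frac12\sum_{t^i=t}\|y^i\|^2$.
\end{enumerate}
At $t=0$ the same description applies on $[\beta_0,\theta_+(0)]$. It is preceded by the solution $(v^0,\zeta^0)$ of the Cauchy problem with data $(u_0,v_0,\xi_0)$ and load $f(0)$, which emits $y^0$.
\end{thm}

\begin{proof}
Assertion (i) follows from Theorem~\ref{compact}(ii), \eqref{scat} and Theorem~\ref{balance}. Note that $\hat\xi(\alpha_i)\ne\hat\xi(\beta_i)$ by \eqref{arclength}. Assertion (iii) is \eqref{balintro} with $s=t$.

As for (ii), the restriction of $\hat u$ to $K$ is a locally Lipschitz map into a Hilbert space, so it is differentiable along $K$ at a.e.\ point. All but countably many points of $K$ are approached by $K$ from the right. At the points with both properties, we divide the estimate $D\le C(\Delta\theta)^2$ by $\Delta\theta$ and let $\Delta\theta\to0$.
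\end{proof}

The proof of (ii) applies to the whole of $K$. So the friction law also governs the Cantor part of the derivative of $u$, if there is one.

\section{Appendix}

We show that ruptures do occur, for every shape of the interface. Assume {\bf(A5)}, and consider the linear slip-weakening law
\[
W=0,\qquad\mu(\xi)=\max\{\mu_1-L\xi,\mu_0\},\qquad0<\mu_0<\mu_1 .
\]
Suppose that $V\ne V_0$. By compactness of the trace, the minimum
\[
\lambda_1=\min\bigl\{\|v\|_V^2:\ v\in V,\ \|[v]\|_2=1\bigr\}>0
\]
is attained at some $\varphi$, and $a(\varphi,v)=\lambda_1\int_\Gamma[\varphi]\cdot[v]$ for all $v\in V$. This eigenvalue is known from stability analyses of the nucleation of earthquakes \cite{DIC,UR}. It turns out to be the exact threshold for jumps in the slow-loading limit.

\begin{prop}
\begin{enumerate}
\item[\rm(i)] If $L<\lambda_1$, every limit evolution is continuous on $(0,\infty)$.
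\item[\rm(ii)] If $L>\lambda_1$, there are a load that is linear in time, and dynamic evolutions starting from rest, whose limit has a rupture at $t=1$.
\item[\rm(iii)] Let $\Omega=\R^3$ be homogeneous and isotropic, with $\Gamma\subset\{x_3=0\}$ and tangential slip. Then every rupture emits a nonzero wave.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Suppose that $t\in J$, $t>0$, and take $\theta_1=\theta_-(t)$, $\theta_2=\theta_+(t)$. By Theorem~\ref{jumps}(iii), \eqref{increment} and \eqref{taylor},
\[
0\ge\Delta\Phi\ge\frac12\|\Delta u\|_V^2-\frac L2\|\Delta w\|_2^2+D\ge\frac12\Bigl(1-\frac L{\lambda_1}\Bigr)\|\Delta u\|_V^2+D .
\]
Thus $\Delta u=0$ and $D=0$. This gives $\Delta\xi=0$, which is a contradiction.

(ii) Let $b=[\varphi]/|[\varphi]|$ where $[\varphi]\ne0$, and $b=0$ elsewhere. Set $\langle f(t),v\rangle=\mu_1t\int_\Gamma b\cdot[v]$. On $[0,1]$ we take $u_\epsilon=0$ and $\xi_\epsilon=0$, with traction $\mu_1tb$, and we continue this evolution by Theorem~\ref{existence}. Any limit satisfies $\hat t(\theta)=\theta$, $\hat u=0$ and $\hat\xi=0$ on $[0,1]$. In particular $1\in K$. It suffices to show that no sequence $\theta_k=1+h_k$ in $K$ has $h_k\to0^+$, since then $1=\alpha_i$ for some $i\neq0$.

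Suppose that there is such a sequence. By \eqref{lipschitz} and compactness of the trace, we may assume that $\hat w(\theta_k)/h_k\to w'$ in $L^2$ and a.e., and that $(\hat t(\theta_k)-1)/h_k\to t'\ge0$. We use the estimate $D\le Ch_k^2$ with $\sigma_1=\mu_1b$, together with \eqref{arclength}. This gives
\begin{equation}\label{rate}
|w'|=b\cdot w',\qquad t'+\|w'\|_1=1 .
\end{equation}
Next we test \eqref{stable} at $\theta_k$ with $\varphi$. Since $\hat\xi\ge|\hat w|$,
\[
\lambda_1\int_\Gamma\hat w(\theta_k)\cdot[\varphi]\ge\int_\Gamma\bigl(\mu_1\hat t(\theta_k)-\mu(|\hat w(\theta_k)|)\bigr)|[\varphi]| .
\]
Dividing by $h_k$ and using Fatou's lemma, we get
\[
\lambda_1\int_\Gamma|w'|\,|[\varphi]|\ge\mu_1t'\|[\varphi]\|_1+L\int_\Gamma|w'|\,|[\varphi]| .
\]
Hence $t'=0$, and $w'=0$ where $b\ne0$. This contradicts \eqref{rate}.

(iii) Let $w$ be the slip of a rupture that emits no wave. We regard $\mathrm dw$ as a finite $\R^2$-valued measure on $\R\times\Gamma$ and set
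\[
M(\tau,k')=\int e^{i(k'\cdot x'-\tau s)}\dd w ,
\]
where primes denote the first two components of a vector. The function $M$ is continuous, and it is entire in $k'$ because $\Gamma$ is compact. By \eqref{duhamel}, $\int_\R\langle\mathsf T\phi,\mathrm dw\rangle=0$ for every band-limited wave $\phi$. We choose shear waves
\[
\phi(s,x)=\operatorname{Re}\int p(k)e^{i(k\cdot x-c|k|s)}\dd k ,
\]
where $c$ is the shear speed, and the complex amplitude $p$ is smooth, compactly supported away from $0$, and orthogonal to $k$. It follows that
\[
(k_3p'+p_3k')\cdot M(c|k|,k')=0\quad\text{whenever }k\ne0\text{ and }p\cdot k=0 .
\]
If $|k'|<|k_3|$, the vectors $k_3p'+p_3k'$ span the plane. So, for each $\tau>0$, $M(\tau,\cdot)$ vanishes near the origin, and hence everywhere. By conjugation and continuity $M=0$. Then $w$ is constant, which contradicts $\xi_+\ne\xi_-$.
\end{proof}

\end{document}
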